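\documentclass[12pt, a4paper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Surjectivity of elliptic operators on weighted spaces]{Sharp surjectivity criteria for elliptic operators on weighted spaces of smooth functions}
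\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{\emph{Primary.} 35A01, 46E10. \emph{Secondary.} 35A35, 35B53, 35J30.}
\keywords{Surjectivity of elliptic operators; weighted spaces of smooth functions; double exponential decay; superharmonic majorants}

\begin{document}

\begin{abstract}
Debrouwere, Van Boxstael, and Vindas characterized the surjectivity of $\dbar$ and $\Delta$ on spaces of rapidly decaying smooth functions on planar strip-like domains, under two assumptions on the weights. We extend their theorem to all elliptic constant coefficient operators in all dimensions and remove one assumption. On flat slabs we weaken the other to translation invariance, and find an exact threshold that depends on the width of the slab and on the characteristic roots. For $\dbar$ and $\Delta$ in the plane we characterize surjectivity for arbitrary weight function systems.
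\end{abstract}
\maketitle

\section{Introduction}

The surjectivity of a constant coefficient operator $P(D)$ on local spaces such as $C^\infty(X)$ is described by a classical theory \cite{H2}. Far less is known when the data and the solutions must decay at infinity. For the Cauchy-Riemann operator, systems of weights were considered by Epifanov \cite{Ep} and Polyakova \cite{Po} for measurable functions, and by Kruse \cite{Kr} for smooth functions.

Debrouwere, Van Boxstael, and Vindas \cite{DVV} introduced the spaces $\K_W(T)$ of smooth functions on a generalized strip $T\subseteq\C$ whose decay is prescribed by a weight function system $W$. They assume that $W$ satisfies a dilation condition $(\alpha)$ and an integrability condition $(N)$. Their main result \cite[Theorem 3.1]{DVV} is that the surjectivity of $\dbar$, that of $\Delta$, and the existence of a non-zero holomorphic function in $\K_W(T)$ are each equivalent to a growth condition $(\epsilon)_0$. A vector-valued version, again assuming $(\alpha)$ and $(N)$, appears in \cite{DV}.

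We treat all elliptic operators on $\R^d$, $d\geq2$, and determine what happens without $(\alpha)$ and $(N)$. Here is a special case of our results. Write points of $\R^d$ as $(x,y)\in\R^{d-1}\times\R$ and let $T_h=\R^{d-1}\times(-h,h)$. For an elliptic polynomial $P$ of degree $m\geq1$ with principal part $P_m$, set
\begin{equation}\label{kappa}
\kappa(P)=\max\{|\im\lambda| : \xi\in\R^{d-1},\ |\xi|=1,\ P_m(\xi,\lambda)=0\}.
\end{equation}
For $\dbar$ and $\Delta$ this number is $1$. We use the convention $1/\infty=0$.

\begin{theorem}\label{intro}
Let $w\colon[0,\infty)\to[0,\infty)$ be any non-decreasing unbounded function, and let $h\in(0,\infty]$. Denote by $\K_{W_w}(T_h)$ the space of all $f\in C^\infty(T_h)$ with
\[
\sup_{T_{h'}}e^{w(N|x|)}|\partial^\alpha f(x,y)|<\infty\qquad\text{for all } N,\ \alpha,\text{ and } h'<h,
\]
and define $\K_{\tilde W_w}(T_h)$ likewise, with $Nw(|x|)$ in place of $w(N|x|)$.
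\begin{enumerate}[label=(\alph*)]
\item $P(D)$ is surjective on $\K_{W_w}(T_h)$ if and only if $\int_0^\infty w(t)e^{-\mu t}\,\mathrm dt<\infty$ for all $\mu>0$.
\item $P(D)$ is surjective on $\K_{\tilde W_w}(T_h)$ if and only if
\begin{equation}\label{outside}
\sup_{s,t\geq0}\frac{w(t+s)}{e^{\mu s}(1+w(t))}<\infty\qquad\text{for all }\mu>\frac{\pi}{2\kappa(P)h}.
\end{equation}
\end{enumerate}
\end{theorem}

Part (a) was known for $\dbar$ and $\Delta$ in the plane, under an integrability assumption on $w$ \cite[Theorem 1.1]{DVV}. Part (b) shows that without $(\alpha)$ the answer depends on the operator and on the width. Both parts come from our first main result, Theorem \ref{main}, and its proof. Our second main result, Theorem \ref{plane}, solves the surjectivity problem of \cite{DVV} for every generalized strip and every weight function system.

The proofs in \cite{DVV} multiply the Cauchy kernel by a rapidly decaying holomorphic function. This is not available for general $P$, whose solutions do not form an algebra. We instead correct the Cauchy data of an ordinary solution by solving a $\dbar$-problem in a complex tube. Sharpness comes from a solution of the transposed equation that imitates $\exp(e^{\mu z})$. For the Laplacian, related special fundamental solutions go back to Yarmukhamedov \cite{Ya}, and double exponential Phragm\'en-Lindel\"of theorems in cylinders to \cite{EC,AI}; for holomorphic functions on strips see \cite{DVi}. To avoid $(N)$, we replace the Mittag-Leffler procedure by the construction of approximate solutions. This allows us to discard the small part of the datum, and on the remaining part all large weights are comparable.

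Section \ref{prelim} contains preliminaries, and Section \ref{results} the main results and examples. In Section \ref{runge} we prove a Runge type result, and in Section \ref{special} we study solutions of double exponential behaviour. The main theorems are proved in Sections \ref{proofmain} and \ref{proofplane}.

\section{Preliminaries}\label{prelim}

Throughout, $d=n+1\geq2$, $\N=\{1,2,\ldots\}$, $D=-i\partial$, $\D=C_c^\infty$, and $t^+=\max\{t,0\}$. The letters $C$ and $c$ denote positive constants that may change from line to line.

\subsection{Generalized slabs}
Let $F,G\colon\R^n\to(0,\infty)$ be uniformly continuous, bounded, and bounded away from zero. We call
\[
T=T^{F,G}=\{(x,y)\in\R^n\times\R : -G(x)<y<F(x)\}
\]
a \emph{generalized slab}. For $d=2$ these are the generalized strips of \cite{DVV}. The inner and outer half-widths of $T$ are
\[
h_-=\tfrac12(\inf F+\inf G),\qquad h_+=\tfrac12(\sup F+\sup G).
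\]
We put $\Omega_N=T^{a_NF,a_NG}$, where $a_N=N/(N+1)$, and $S_N=\overline{\Omega_N}$. We also count $T_\infty=\R^d$ as a generalized slab, with $\Omega_N=T_N$ and $h_\pm=\infty$. By uniform continuity (cf.\ \cite[Lemma 2.2]{DVV}), there are $\eps_N\in(0,1]$ with
\begin{equation}\label{sep}
S_N+\overline B(0,\eps_N)\subseteq\Omega_{N+1}.
\end{equation}
We fix $\chi_N\in C^\infty(\R^d)$ with all derivatives bounded, equal to $1$ near $S_N$, and supported in $\Omega_{N+1}$.

\subsection{Weight function systems}
A \emph{weight function} is a non-decreasing unbounded function $[0,\infty)\to[0,\infty)$. A \emph{weight function system} is a sequence $W=(w_N)_{N\in\N}$ of weight functions with $w_N\leq w_{N+1}$. The conditions used in \cite{DVV} are:
\begin{enumerate}
\item[$(\alpha)$] $\forall N\ \exists M,C\ \forall t\geq0:\ w_N(2t)\leq w_M(t)+C$.
\item[$(N)$] $\forall N\ \exists M:\ \int_0^\infty e^{w_N(t)-w_M(t)}\,\mathrm dt<\infty$.
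\item[$(\epsilon)_0$] $\forall N\ \forall\mu>0:\ \int_0^\infty w_N(t)e^{-\mu t}\,\mathrm dt<\infty$.
\end{enumerate}
We add the following two, where $\mu>0$:
\begin{enumerate}
\item[$(\alpha')$] $\forall N\ \exists M,C\ \forall t\geq0:\ w_N(t+1)\leq w_M(t)+C$.
\item[$(\beta)_\mu$] For every $N$ there are $M$, $C$, and a concave $\psi\colon[0,\infty)\to[0,\infty)$ such that $w_N(t)\leq\psi(e^{\mu t})\leq w_M(t)+C$ for all $t\geq0$.
\end{enumerate}
Such a function $\psi$ is non-decreasing, so $(\beta)_\mu$ implies $(\beta)_{\mu'}$ for $\mu'>\mu$.

\begin{definition}
We define two indices in $[0,\infty]$ by
\[
\beta(W)=\inf\{\mu>0 : W\text{ satisfies }(\beta)_\mu\},\qquad
\rho(W)=\sup_N\limsup_{t\to\infty}\frac{\log w_N(t)}{t}.
\]
\end{definition}

\begin{lemma}\label{concave}
If $W$ satisfies $(\alpha')$, then $(\beta)_\mu$ is equivalent to
\begin{equation}\label{incr}
\forall N\ \exists M\geq N,\,C\ \forall s,t\geq0:\quad w_N(t+s)-w_M(t)\leq Ce^{\mu s}\bigl(w_M(t)-w_N(t)+1\bigr).
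\end{equation}
\end{lemma}

\begin{proof}
Let $\psi$ be as in $(\beta)_\mu$. By $(\alpha')$, we have $\psi(e^{\mu(t+1)})\leq w_M(t)+C$ for suitable $M\geq N$ and $C$. Concavity and monotonicity give
\[
\psi(e^{\mu(t+s)})\leq\psi(e^{\mu(t+1)})+\frac{e^{\mu s}}{e^\mu-1}\bigl(\psi(e^{\mu(t+1)})-\psi(e^{\mu t})\bigr),
\]
and \eqref{incr} follows.

Conversely, assume \eqref{incr} and choose $s_0$ with $e^{\mu s_0}\geq2\max\{C,1\}$. For $t\geq0$, put
\[
A_t=w_M(t+s_0)-w_N(t)+1,\qquad \ell_t(r)=w_N(t)+A_te^{-\mu t}r.
\]
Then $w_N(t')\leq\ell_t(e^{\mu t'})$ for all $t'\geq0$. For $t'\leq t+s_0$ this follows from monotonicity. For $t'>t+s_0$, applying \eqref{incr} at the point $t+s_0$ gives
\[
w_N(t')\leq w_N(t)+A_t+\tfrac12A_te^{\mu(t'-t)}\leq\ell_t(e^{\mu t'}).
\]
So $\psi=\inf_t\ell_t$ is concave and $w_N(t)\leq\psi(e^{\mu t})\leq w_M(t+s_0)+1$. Now use $(\alpha')$.
\end{proof}

\begin{lemma}\label{indices}
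Let $W$ be a weight function system.
\begin{enumerate}[label=(\roman*)]
\item $\rho(W)\leq\beta(W)$, and $(\epsilon)_0$ holds if and only if $\rho(W)=0$.
\item If $W$ satisfies $(\alpha)$, then it satisfies $(\alpha')$, and $\rho(W)=\beta(W)\in\{0,\infty\}$.
\item If $\rho(W)<\infty$, there is a system $W^*=(w_N^*)$ satisfying $(\alpha')$ with $w_N^*\geq w_N$ and $\beta(W^*)\leq\rho(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A concave function grows at most linearly, and $w_N(t)e^{-\mu t}\leq\mu\int_t^\infty w_N(s)e^{-\mu s}\,\mathrm ds$.

(ii) Condition $(\alpha)$ gives $2\rho(W)\leq\rho(W)$ and $w_N(t+s)\leq w_M(t)+w_M(s)+C$. The latter implies $(\alpha')$. If $\rho(W)=0$, it also implies \eqref{incr} for every $\mu>0$.

(iii) Let $c_N$ be the least concave majorant of $\log(1+w_N)$. It is non-decreasing and subadditive, and $c_N(s)\leq\mu s+C$ for each $\mu>\rho(W)$. Thus $w_N^*=Ne^{c_N}$ satisfies
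\[
w_N^*(t+s)\leq Ce^{\mu s}w_N^*(t)\leq Ce^{\mu s}\bigl(w_{2N}^*(t)-w_N^*(t)\bigr).
\]
This gives $(\alpha')$ and \eqref{incr}.
\end{proof}

\subsection{Weighted spaces}
For $f\in C^\infty(T)$ put
\[
\|f\|_{N,K}=\max_{|\alpha|\leq K}\sup_{(x,y)\in S_N}e^{w_K(|x|)}|\partial^\alpha f(x,y)|,\qquad\|f\|_N=\|f\|_{N,N}.
\]
The Fr\'echet space $\K_W(T)$ consists of those $f$ for which all these seminorms are finite.

We also use the space $\A_W$ of all $f\in C^\infty(\R^d)$ that are supported in some $T_H$, $H<\infty$, and for which $e^{w_L(|x|+L)}\partial^\alpha f$ is bounded for all $L$ and $\alpha$. Its elements restrict to elements of $\K_W(T)$. Under $(\alpha')$ we have $\chi_Nf\in\A_W$ for all $f\in\K_W(T)$, so $\A_W$ is then dense in $\K_W(T)$.

\subsection{Elliptic operators}
From now on $P$ is an elliptic polynomial of degree $m\geq1$, normalized by $P_m(0,1)=1$, and $\kappa=\kappa(P)>0$ is given by \eqref{kappa}. The factors of $P$ are elliptic, and we set
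\[
\kappa_*(P)=\min\{\kappa(P_1) : P_1\text{ is an irreducible factor of }P\}.
\]
Rotations in $x$ preserve our setting. We may therefore assume that $P_m(e_1,\cdot)$ has a root $a$ with $|\im a|=\kappa$. Let $p$ be its multiplicity. We write $x=(x_1,x')$ and $\zeta=(\zeta_1,\zeta')$; the primed variables are absent if $n=1$.

\begin{lemma}\label{elliptic}
\begin{enumerate}[label=(\roman*)]
\item For each $\kappa'>\kappa$ there is $C$ such that $P(\zeta,\lambda)=0$ implies
\[
|\lambda|\leq C(1+|\zeta|),\qquad|\im\lambda|\leq\kappa'|\re\zeta|+C|\im\zeta|+C.
\]
\item For each small $\eps>0$ there is $R_0>0$ with the following property. If $|\zeta_1|\geq R_0$ and $|\zeta'|\leq2$, then $P(\zeta,\cdot)$ has exactly $p$ roots in the disc $|\lambda-a\zeta_1|<\eps|\zeta_1|$ and none on its boundary.
\item There is $c>0$ such that, for every $R>0$, each bounded solution of $P(D)u=0$ in a ball of radius $R$ extends holomorphically to the concentric complex ball of radius $cR$. The extension is bounded by $C_R\sup|u|$.
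\item Every ball $B(0,r)$ contains the support of some $g_0\in\D(\R^d)$ such that $\int g_0\Phi=\Phi(0)$ whenever $P(-D)\Phi=0$ in $B(0,r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first bound holds since $P(\zeta,\cdot)$ is monic of degree $m$. If the second fails for $C=j$ at $(\zeta_j,\lambda_j)$ for every $j$, then $|\zeta_j|\to\infty$. A limit point of $(\zeta_j,\lambda_j)/|\zeta_j|$ then contradicts \eqref{kappa}.

(ii) Apply Rouch\'e's theorem, using $\zeta_1^{-m}P(\zeta,\zeta_1\eta)\to P_m(e_1,\eta)$ as $|\zeta_1|\to\infty$.

(iii) The operators $r^mP(D/r)$, $0<r\leq1$, have the same principal part and bounded coefficients. Interior estimates thus give $|\nabla u(X)|\leq Cr^{-1}\sup_{B(X,r)}|u|$ for $r\leq1$. Iterating $k$ times with $r=R/k$, we bound the derivatives of order $k\geq R$ at the centre by $(Ck/R)^k\sup|u|$. Now sum the Taylor series.

(iv) Take $g_0=\delta_0-P(D)(\chi E)$, where $E$ is a fundamental solution and $\chi\in\D(B(0,r))$ equals $1$ near $0$.
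\end{proof}

We write $\mathcal R(\zeta)$ for the $p$ roots in (ii), listed with multiplicity. Sums and products over $\lambda\in\mathcal R(\zeta)$ of an entire function of $(\zeta,\lambda)$ are holomorphic in $\zeta$.

\subsection{Three results from complex analysis}
We shall use the following facts.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} \cite[Theorem 4.4.2]{H3} Let $\varphi$ be plurisubharmonic on a pseudoconvex open set in $\C^n$, and let $g$ be a $\dbar$-closed $(0,1)$-form with $\int|g|^2e^{-\varphi}<\infty$. Then $\dbar u=g$ has a solution with $\int|u|^2e^{-\varphi}(1+|z|^2)^{-2}\leq\int|g|^2e^{-\varphi}$.
\item\label{C2} (Ehrenpreis-Martineau, \cite[Theorem 4.5.3]{H3}) Let $\mathcal C\subseteq\C^n$ be compact and convex. If $k$ is entire and $|k(\zeta)|\leq C\sup_{z\in\mathcal C}|e^{iz\cdot\zeta}|$, then some analytic functional carried by $\mathcal C$ takes the value $k(\zeta)$ on $e^{iz\cdot\zeta}$ for every $\zeta$.
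\item\label{C3} (cf.\ \cite[Theorem 4.1.9]{H1}) Consider a sequence of plurisubharmonic functions on a connected complex manifold that is locally uniformly bounded above. Either it tends to $-\infty$ locally uniformly, or a subsequence converges in $L^1_{\mathrm{loc}}$ to a plurisubharmonic function $\not\equiv-\infty$.
\end{enumerate}

\section{Surjectivity of elliptic operators on $\K_W(T)$}\label{results}

Our first main result shows that surjectivity is governed by $\beta(W)$, and the kernel by $\rho(W)$.

\begin{theorem}\label{main}
Let $T\subseteq\R^d$ be a generalized slab, $W$ a weight function system, and $P$ a non-constant elliptic polynomial.
\begin{enumerate}[label=(\alph*)]
\item If $W$ satisfies $(\alpha')$, then
\[
\beta(W)\leq\frac{\pi}{2\kappa(P)h_+}\ \Longrightarrow\ P(D)\text{ is surjective on }\K_W(T)\ \Longrightarrow\ \beta(W)\leq\frac{\pi}{2\kappa(P)h_-}.
\]
\item For arbitrary $W$,
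\[
\rho(W)\leq\frac{\pi}{2\kappa_*(P)h_+}\ \Longrightarrow\ \K_W(T)\cap\ker P(D)\neq\{0\}\ \Longrightarrow\ \rho(W)\leq\frac{\pi}{2\kappa_*(P)h_-}.
\]
\end{enumerate}
In particular, for $T=T_h$, $0<h\leq\infty$, all these implications are equivalences.
\end{theorem}

By Lemma \ref{indices}, the widths play no role under $(\alpha)$. We obtain the following extension of \cite[Theorem 3.1]{DVV}, in which $(N)$ is not assumed.

\begin{corollary}\label{coralpha}
Let $T$ and $P$ be as in Theorem \ref{main}, and let $W$ satisfy $(\alpha)$. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $P(D)\colon\K_W(T)\to\K_W(T)$ is surjective.
\item $P(D)u=0$ has a non-zero solution in $\K_W(T)$.
\item $W$ satisfies $(\epsilon)_0$.
\end{enumerate}
\end{corollary}

For our second main result we need the regularized weights
\[
w_N^\sharp(t)=\inf_{0<r\leq1}\bigl(w_N(t+r)+N\log(1/r)\bigr).
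\]
They increase with $N$ and satisfy $w_N(t)\leq w_N^\sharp(t)\leq w_N(t+1)$.

\begin{theorem}\label{plane}
Let $T\subseteq\C$ be a generalized strip or $T=\C$, and let $W$ be an arbitrary weight function system. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\dbar\colon\K_W(T)\to\K_W(T)$ is surjective.
\item $\Delta\colon\K_W(T)\to\K_W(T)$ is surjective.
\item For every $N$ there are $M$, $C$, and a superharmonic function $\phi$ on $\Omega_N$ such that
\[
w_N(|x|)\leq\phi(x+iy)\leq w_M^\sharp(|x|)+C,\qquad x+iy\in\Omega_N.
\]
\end{enumerate}
\end{theorem}

We now specialize to the systems $W_w=(w(N\,\cdot))_N$ and $\tilde W_w=(Nw)_N$.

\begin{proof}[Proof of Theorem \ref{intro}]
The system $W_w$ satisfies $(\alpha)$, so (a) follows from Corollary \ref{coralpha}. If \eqref{outside} holds, then $\tilde W_w$ satisfies $(\alpha')$, and \eqref{incr} for the same values of $\mu$. Hence Theorem \ref{main}(a) gives surjectivity. The converse follows from Proposition \ref{necessity} below, which makes no assumption on $W$.
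\end{proof}

\begin{example}
Without $(\alpha)$, condition $(\epsilon)_0$ is neither necessary nor sufficient for surjectivity, even if $(N)$ holds.

For $w(t)=e^{\nu t}$, $\nu>0$, the system $\tilde W_w$ satisfies $(N)$ but not $(\epsilon)_0$. Yet $P(D)$ is surjective on $\K_{\tilde W_w}(T_h)$ exactly when $2\kappa(P)h\nu\leq\pi$.

Next let $w=0$ on $[0,1)$ and $w=k!$ on $[k!,(k+1)!)$. Then $\tilde W_w$ satisfies $(N)$ and $(\epsilon)_0$, and every elliptic operator has a non-trivial kernel in $\K_{\tilde W_w}(T_h)$. None is surjective, since \eqref{outside} fails.
\end{example}

\begin{example}
Let $P_c(\xi,\eta)=(\eta-i\xi)(\eta-2i\xi)+c$. Then $\kappa(P_c)=2$ for all $c\in\C$, while $\kappa_*(P_0)=1$ and $\kappa_*(P_c)=2$ for $c\neq0$. So lower order terms can change the threshold for the kernel, although they do not change the one for surjectivity.
\end{example}

\begin{example}\label{power}
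Let $w_N(t)=t^b$ for all $N$, where $b>0$. Then $\dbar$ is surjective on $\K_W(T)$ if and only if $b\leq2$. For $b\leq2$ and $\Omega_N\subseteq T_H$, take $\phi=(1+x^2)^{b/2}+C(H^2-y^2)$ in Theorem \ref{plane}. For $b>2$, the mean value inequality forces $\phi(t)\geq t^b+ct^{b-2}$ for large $t$, whereas $w_M^\sharp(t)=t^b+O(\log t)$. Since $\beta(W)=0$, this shows that $(\alpha')$ cannot be omitted from Theorem \ref{main}(a).
\end{example}

\begin{remark}
For a general operator, a curved slab, and a system without $(\alpha)$, Theorem \ref{main} does not decide the range between the two thresholds. We have a criterion covering all slabs and all systems only for the planar operators of Theorem \ref{plane}.
\end{remark}

\section{A Runge type approximation result}\label{runge}

In this section $W$ is arbitrary. As in \cite[Section 4]{DVV}, we push sources out of the slab. We do so by the duality argument from Malgrange's proof of the Runge theorem \cite{Ma}, made uniform by compactness.

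\begin{proposition}\label{push}
Let $g\in\A_W$ vanish on $S_{N+1}$. For all $K\geq N$ and $\eps>0$ there is $u\in\A_W$ with $\|u\|_{N,K}\leq\eps$ and $\|P(D)u-g\|_K\leq\eps$.
\end{proposition}

\begin{proof}
Write $g=\sum_{j\in J}g_j$ with $g_j\neq0$, using a partition of unity formed by the translates of one test function over a fine lattice $\delta\Z^d$. Each $g_j$ is supported in an open cube $Q_j$ with centre $(x_j,y_j)\in\delta\Z^d$ and diameter less than $\eps_N$. Only finitely many heights $y_j$ occur.

The cube $Q_j$ contains a point outside $S_{N+1}$, and one of the vertical half-lines from that point misses $S_{N+1}$. By \eqref{sep}, one of the two sets $Q_j\pm[0,\infty)e_d$ misses $S_N$. Let $\Gamma_j$ be its translate by $(-x_j,0)$. There are only finitely many distinct sets $\Gamma_j$.

Choose $c_L\geq1$ with $\|g_j\|_{C^L}\leq c_Le^{-w_L(|x_j|+L)}$ for all $j$, and define $b_j\in\R$ by
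\[
e^{-b_j}=\inf_Lc_Le^{-w_L(|x_j|+L)}.
\]
Considering $L\geq k$ and $L<k$ separately, we get $\|g_j\|_{C^k}\leq c_ke^{-b_j}$. Hence the functions $\tilde g_j=e^{b_j}g_j(\cdot+x_j,\cdot)$ form a bounded set in $\D(\R^d)$. Moreover,
\begin{equation}\label{tame0}
w_L(|x_j|+L)\leq b_j+\log c_L,\qquad j\in J,\ L\in\N.
\end{equation}
We can thus choose a continuous function $\omega$ on $\R^n$ with $\omega(x)\geq e^{|x|}\sup_je^{w_K(|x_j|+|x|)-b_j}$. Take a closed flat slab $Y=\overline{T_H}\supseteq S_K$ with $H<\infty$. For $Y'\subseteq Y$ put $|\varphi|_{Y'}=\max_{|\alpha|\leq K}\sup_{Y'}\omega|\partial^\alpha\varphi|$.

We claim that for every $\eta>0$ and $j\in J$ there is $\varphi_j\in\D(\R^d)$ with
\begin{equation}\label{HB}
|\varphi_j|_{Y\setminus\Gamma_j}+|P(D)\varphi_j-\tilde g_j|_Y<\eta.
\end{equation}
By the Hahn-Banach theorem, it suffices to show that $\langle v_2,\tilde g_j\rangle=0$ whenever $v_1$ and $v_2$ are distributions supported in $Y\setminus\Gamma_j$ and $Y$, respectively, with $v_1+P(-D)v_2=0$. Such a $v_2$ is real analytic in the connected open set $\Gamma_j$ and vanishes on $\Gamma_j\setminus Y\neq\emptyset$. So it vanishes on $\Gamma_j$, which contains the support of $\tilde g_j$. This proves the claim.

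The $\tilde g_j$ form a totally bounded set for $|\cdot|_Y$. We may therefore take all $\varphi_j$ in \eqref{HB} from one finite set of test functions. By \eqref{tame0},
\[
u(x,y)=\sum_{j\in J}e^{-b_j}\varphi_j(x-x_j,y)
\]
then belongs to $\A_W$. Both seminorms in the statement are at most $\eta\sup_x\sum_je^{-|x-x_j|}$, which is less than $\eps$ for small $\eta$.
\end{proof}

\begin{corollary}\label{criterion}
Suppose that $\A_W$ is dense in $\K_W(T)$ and that for every $N$ there are $M$ and $C$ with the following property. For all $g\in\K_W(T)$ with $\|g\|_M\leq1$, all $K\geq N$, and all $\eps>0$, there is $u\in\A_W$ with
\begin{equation}\label{approx}
\|u\|_N\leq C,\qquad\|P(D)u-g\|_{N+2,K}\leq\eps.
\end{equation}
Then $P(D)$ is surjective on $\K_W(T)$.
\end{corollary}

\begin{proof}
Let $K\geq N+2$, and take $g$ and $u$ as above. Choose $g'\in\A_W$ with $\|g-g'\|_K\leq\eps$, and put $r=g'-P(D)u$. Then $\|\chi_{N+1}r\|_K\leq C_K\eps$, with $C_K$ independent of $\eps$. Proposition \ref{push}, applied to $(1-\chi_{N+1})r$, yields $v\in\A_W$ with
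\[
\|u+v\|_N\leq C+\eps,\qquad\|P(D)(u+v)-g\|_K\leq(C_K+2)\eps.
\]
So the closure of the image of each neighbourhood of zero is a neighbourhood of zero. A continuous linear map between Fr\'echet spaces with this property is open \cite[Lemma 3.9]{MV}, and hence surjective.
\end{proof}

\section{Solutions of double exponential behaviour}\label{special}

\subsection{Solutions with prescribed decay}
We begin with an estimate for the Cauchy problem with holomorphic data.

\begin{lemma}\label{cauchy}
Let $H>0$ and $b>\kappa H$. There are $R,C>0$ such that the following holds with $\mathcal C=\{z\in\C^n:|\re z|\leq R,\ |\im z|\leq b\}$. Let $U\subseteq\R^n$ be open and let $\phi_0,\ldots,\phi_{m-1}$ be holomorphic near $U+\mathcal C$. Then $P(D)u=0$ has a unique solution on $U\times(-H,H)$ with $D_y^lu(\cdot,0)=\phi_l$ for $l<m$, and
\begin{equation}\label{cauchyest}
|u(x,y)|\leq C\max_l\sup_{x+\mathcal C}|\phi_l|.
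\end{equation}
\end{lemma}

\begin{proof}
Uniqueness follows from analyticity. Let $k_l(\zeta,y)$ solve $P(\zeta,D_y)k_l=0$ with $D_y^jk_l(\zeta,0)=\delta_{jl}$ for $j<m$. It is entire in $\zeta$, and for $|y|\leq H$ the usual estimate for ordinary differential equations gives
\[
|k_l(\zeta,y)|\leq C(1+|\zeta|)^C\exp\bigl(H\max\{|\im\lambda|:P(\zeta,\lambda)=0\}\bigr).
\]
By Lemma \ref{elliptic}(i), there are $b_0<b$ and $R>1$ such that the $k_l(\cdot,y)$, $|y|\leq H$, form a bounded set in the Banach space $\mathcal B$ of entire functions that are $O(e^{b_0|\re\zeta|+(R-1)|\im\zeta|})$.

To a finite sum $\phi(z)=\sum_jc_je^{iz\cdot\zeta_j}$ with $\sup_{\mathcal C}|\phi|\leq1$, associate the functional $k\mapsto\sum_jc_jk(\zeta_j)$ on $\mathcal B$. These functionals are pointwise bounded by \ref{C2}, hence uniformly bounded. Therefore, for data $\phi_l=\sum_jc_{lj}e^{iz\cdot\zeta_j}$, the solution $\sum_{l,j}c_{lj}k_l(\zeta_j,y)e^{ix\cdot\zeta_j}$ satisfies \eqref{cauchyest}.

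A function holomorphic near a compact convex set is a uniform limit of exponential sums on that set. Passing to the limit gives solutions locally in $x$, and these agree by uniqueness.
\end{proof}

It is essential in the next result that the exponent is linear in $A$.

\begin{proposition}\label{decay}
Let $H>0$ and $0<\mu<\pi/(2\kappa H)$. There are $C_0\geq1$, $q\in\N$, and constants $C_\alpha$ with the following property. For every $A\geq1$ and every $g\in\D(\R^d)$ supported in $\{|x|\leq n,\ |y|\leq H\}$, there is $f\in C^\infty(T_H)$ with $P(D)f=g$ and
\[
|\partial^\alpha f(x,y)|\leq C_\alpha\|g\|_{C^{|\alpha|+q}}\exp\bigl(A(C_0-e^{\mu|x|})\bigr)\qquad\text{on }T_H,\text{ for all }\alpha.
\]
\end{proposition}

\begin{proof}
Choose $H'>H$ and $b,b'$ with $\kappa H'<b<b'<\pi/(2\mu)$. Let $R$ and $\mathcal C$ be given by Lemma \ref{cauchy} for $H'$ and $b$, and put $V=\{z\in\C^n:|\im z|<b'\}$.

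If $(s+it)^2=z\cdot z$ with $s,t\in\R$, then $s^2-t^2=|\re z|^2-|\im z|^2$ and $s^2+t^2\leq|z|^2$. Hence $|t|\leq|\im z|$ and $|s|\geq|\re z|-|\im z|$. Since $\re\cosh(\mu(s+it))=\cosh(\mu s)\cos(\mu t)$, a large multiple $Q$ of the entire function $\cosh(\mu\sqrt{z\cdot z})$ satisfies
\begin{equation}\label{Q}
\re Q(z)\geq2e^{\mu(|\re z|+R+1)},\qquad z\in V.
\end{equation}

Let $E$ be a fundamental solution of $P(D)$ and put $f_0=E*g$. Then $P(D)f_0=0$ for $|x|>n$. By Lemma \ref{elliptic}(iii), there is $R_1$ such that the functions $\phi_l=D_y^lf_0(\cdot,0)$ extend holomorphically to $V\cap\{|\re z|>R_1\}$. We shall only need bounds for $f_0$ and $\phi_l$ on fixed bounded sets. As $E$ is locally of finite order, we have $|\partial^\alpha f_0|\leq C\|g\|_{C^{|\alpha|+q}}$ and $|\phi_l|\leq C\|g\|_{C^q}$ there, for some $q$. We normalize $\|g\|_{C^q}=1$.

Let $\chi$ be a smooth function of $\re z$ that vanishes for $|\re z|\leq R_1+1$ and equals $1$ for $|\re z|\geq R_1+2$. The form $e^{AQ}\phi_l\dbar\chi$ is closed on $V$ and has bounded support. By \ref{C1} there is $s_l$ with
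\[
\dbar s_l=e^{AQ}\phi_l\dbar\chi,\qquad\int_V|s_l|^2(1+|z|^2)^{-2}\leq e^{CA}.
\]
Then $\psi_l=\chi\phi_l-e^{-AQ}s_l$ is holomorphic on $V$. Let $f_1$ be the solution of $P(D)f_1=0$ on $T_{H'}$ with Cauchy data $\psi_l$, and put $f=f_0-f_1$.

For $|x|>R_2=R_1+R+4$, the function $f$ solves the homogeneous equation with Cauchy data $e^{-AQ}s_l$. The mean value inequality gives $|s_l|\leq e^{CA}(1+|x|^2)$ on $x+\mathcal C$. By \eqref{cauchyest} and \eqref{Q},
\[
|f(x,y)|\leq e^{CA}\exp\bigl(-Ae^{\mu(|x|+1)}\bigr),\qquad|x|>R_2,\ |y|<H'.
\]
For $|x|\leq R_2+2$, the mean value inequality gives $|\psi_l|\leq e^{CA}$ on $x+\mathcal C$, so that $|f_1|\leq e^{CA}$. Interior estimates, applied to $f$ for $|x|\geq R_2+1$ and to $f_1$ for $|x|\leq R_2+1$, finish the proof.
\end{proof}

\subsection{A rapidly growing solution of the transposed equation}

\begin{proposition}\label{growth}
Let $H,\mu>0$ satisfy $\pi/2<\mu\kappa H<\pi$. There are $\delta,R,C_1>0$ and, for each $A>0$, a solution $\Phi_A$ of $P(-D)\Phi_A=0$ on $\R^d$ such that $\Phi_A(0)=e^A$ and
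\begin{align*}
|\Phi_A(x,y)|&\leq C_1(1+|x'|)^{-n}e^{Rx_1}\exp(C_1Ae^{\mu x_1}),&&|y|\leq H+\delta,\\
|\Phi_A(x,y)|&\leq C_1(1+|x'|)^{-n}e^{Rx_1},&&H\leq|y|\leq H+\delta.
\end{align*}
\end{proposition}

\begin{proof}
It suffices to construct $\Phi_1$, since we may then take $\Phi_A=e^{-Rt}\Phi_1(\cdot+te_1)$ with $e^{\mu t}=A$. Choose $r>0$ and $\delta\in(0,H)$ with
\[
\pi/2\leq\mu(\kappa H-r),\qquad\mu(\kappa(H+\delta)+r)\leq3\pi/2.
\]
Apply Lemma \ref{elliptic}(ii) with $\eps$ so small that $\theta=2H\eps\leq r/(2e)$, and put $R=2R_0$. The function
\[
k(\sigma,\zeta',y)=\frac1p\sum_{\lambda\in\mathcal R(i\sigma,\zeta')}e^{-iy(\lambda-ia\sigma)},\qquad|\sigma|\geq R_0,\ |\zeta'|<2,
\]
is holomorphic in $(\sigma,\zeta')$, equals $1$ for $y=0$, and satisfies $|k|\leq e^{\eps|y||\sigma|}$. With $z=x_1+ay$, set
\[
\Psi(x_1,\zeta',y)=\sum_{j=0}^\infty\frac1{j!}k(R+j\mu,\zeta',y)e^{(R+j\mu)z},\qquad\varphi(z)=e^{Rz}\exp(e^{\mu z}).
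\]
The function $e^{-ix'\cdot\zeta'}\Psi$ is a locally uniformly convergent series of exponential solutions of the transposed equation. We have $\Psi(x_1,\zeta',0)=\varphi(x_1)$. Termwise estimation gives $|\Psi|\leq Ce^{Rx_1}\exp(Ce^{\mu x_1})$ for $|y|\leq2H$.

Now let $H\leq|y|\leq H+\delta$ and expand $k=\sum_{l\in\Z}c_l\sigma^l$. Cauchy's inequalities on the circles of radii $R_0$ and $R_0+l/\theta$ give, for $l\geq0$,
\[
|c_{-l}|\leq e^{\theta R_0}R_0^l,\qquad|c_l|\leq e^{\theta R_0}(e\theta)^l/l!.
\]
By absolute convergence, $\Psi=\sum_{l\in\Z}c_l\varphi^{(l)}(z)$, where $\varphi^{(-l)}$ is the $l$-fold integral from $-\infty$ along a horizontal line. Since $|\im z|=\kappa|y|$, our choice of $r$ and $\delta$ gives $|\varphi(z')|\leq e^{R\re z'}$ whenever $|\im(z'-z)|\leq r$. Consequently,
\[
|\varphi^{(-l)}(z)|\leq R^{-l}e^{R\re z},\qquad|\varphi^{(l)}(z)|\leq l!\,r^{-l}e^{R(\re z+r)}.
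\]
Summing two geometric series, we obtain $|\Psi|\leq Ce^{Rx_1}$.

If $n=1$, take $\Phi_1=\Psi$. Otherwise, choose $\vartheta\in\D(\{|\xi'|<1\})$ with integral $1$, and put
\[
\Phi_1(x,y)=\int_{\R^{n-1}}\vartheta(\xi')e^{-ix'\cdot\xi'}\Psi(x_1,\xi',y)\,\mathrm d\xi'.
\]
Cauchy's inequalities in $\zeta'$ and integration by parts supply the factor $(1+|x'|)^{-n}$.
\end{proof}

\subsection{The maximal rate of decay}

\begin{proposition}\label{unique}
Let $P$ be irreducible, $H>0$, and let $w$ be a weight function with
\[
\limsup_{t\to\infty}\frac{\log w(t)}t>\frac\pi{2\kappa H}.
\]
If $P(D)u=0$ near $\overline{T_H}$ and $|\partial^\alpha u|\leq Ce^{-w(|x|)}$ on $\overline{T_H}$ for $|\alpha|\leq2m$, then $u=0$ on $T_H$.
\end{proposition}

\begin{proof}
Choose $\mu$ and a small $\eps>0$ such that $w(L-1)\geq e^{\mu L}$ along a sequence $L\to\infty$, and such that $c_0=2k\mu/\pi-1>0$, where $k=(\kappa-\eps)H$. Take $\vartheta_L\in\D(\{|x|<L\})$ equal to $1$ for $|x|\leq L-1$, with derivatives bounded uniformly in $L$. Let $U_L(\zeta,y)$ be the Fourier transform of $\vartheta_Lu$ in $x$.

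For $P(\zeta,\lambda)=0$, put $q_{\zeta,\lambda}(\eta)=P(\zeta,\eta)/(\eta-\lambda)$ and $f_L(\zeta,\lambda,y)=q_{\zeta,\lambda}(D_y)U_L(\zeta,y)$. Then $(D_y-\lambda)f_L$ is the transform of $P(D)(\vartheta_Lu)$. So, for $|y|\leq H$,
\[
|f_L|\leq CL^ne^{L|\im\zeta|},\qquad|(D_y-\lambda)f_L|\leq CL^ne^{L|\im\zeta|}\exp(-e^{\mu L}).
\]
Integrate the derivative of $e^{-i\lambda y}f_L$ between $0$ and the endpoint $\pm H$ at which $|e^{-i\lambda y}|$ is smallest. This gives
\begin{equation}\label{vL}
v_L(\zeta,\lambda):=\frac1L\log|f_L(\zeta,\lambda,0)|\leq C+|\im\zeta|-\frac1L\min\{H|\im\lambda|,e^{\mu L}\}.
\end{equation}
Let $\Sigma\subseteq\C^n$ be the zero set of the discriminant of $P(\zeta,\cdot)$. As $P$ is irreducible, $\mathcal V=\{(\zeta,\lambda):P(\zeta,\lambda)=0,\ \zeta\notin\Sigma\}$ is a connected complex manifold. We claim that $v_L\to-\infty$ locally uniformly on $\mathcal V$.

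Suppose not. By \ref{C3}, a subsequence converges in $L^1_{\mathrm{loc}}(\mathcal V)$. The functions
\[
\tilde v_L(\zeta)=\frac1p\sum_{\lambda\in\mathcal R(\zeta)}v_L(\zeta,\lambda)
\]
are plurisubharmonic on $\{|\zeta_1|>R_0,\ |\zeta'|<2\}$, and along this subsequence they converge in $L^1_{\mathrm{loc}}$ off $\Sigma$. By \ref{C3} again, a further subsequence converges in $L^1_{\mathrm{loc}}$ on this whole domain to a plurisubharmonic $v\not\equiv-\infty$.

Put $R=2R_0$. The function $\tilde v_L-|\im\zeta_1|$ is subharmonic in $\zeta_1$ and bounded above on each half-plane $\pm\im\zeta_1>R_0$. For $\zeta_1=s\pm iR$, the roots in $\mathcal R(\zeta)$ satisfy $H|\im\lambda|\geq k|s|-C$. By \eqref{vL} and the Poisson inequality, for $t>0$,
\[
\tilde v_L(\xi\pm i(R+t),\zeta')\leq C+t-\frac1{\pi L}\int_\R\frac{t\min\{k|s|,e^{\mu L}\}}{(s-\xi)^2+t^2}\,\mathrm ds.
\]
For fixed $\xi$ and $t$ the integral is $2kt\mu L+O(1)$. Using \eqref{vL} directly for $|\im\zeta_1|\leq R$, we conclude that $v\leq C-c_0|\im\zeta_1|$ almost everywhere, and hence everywhere. Fix $\zeta'$ with $v(\cdot,\zeta')\not\equiv-\infty$. Its mean over $|\zeta_1|=r$ is a finite convex function of $\log r$ that is at most $C-2c_0r/\pi$. This is impossible, and the claim follows.

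By Lagrange interpolation, for $\zeta\notin\Sigma$ and $l<m$,
\[
D_y^lU_L(\zeta,0)=\sum_{P(\zeta,\lambda)=0}\frac{\lambda^lf_L(\zeta,\lambda,0)}{\partial_\eta P(\zeta,\lambda)}.
\]
Thus $L^{-1}\log|D_y^lU_L(\cdot,0)|\to-\infty$ locally uniformly off $\Sigma$, and by \ref{C3} on all of $\C^n$. On the other hand, $D_y^lU_L(\cdot,0)$ converges in $\mathcal S'$ to the Fourier transform of $D_y^lu(\cdot,0)$. So the Cauchy data of $u$ vanish, and $u=0$ by analyticity.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

\begin{proposition}\label{sufficiency}
If $W$ satisfies $(\alpha')$ and $\beta(W)\leq\pi/(2\kappa h_+)$, then $P(D)$ is surjective on $\K_W(T)$.
\end{proposition}

\begin{proof}
We verify the hypothesis of Corollary \ref{criterion}. Fix $N$. After a vertical translation, $S_{N+3}\subseteq T_H$ for some $H<h_+$. Choose $\beta(W)<\nu<\mu<\pi/(2\kappa H)$. Let $C_0$ and $q$ be as in Proposition \ref{decay}, and let $\psi$ be the concave function given by $(\beta)_\mu$ for the index $N$.

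Take $\vartheta\in\D((-1,1)^n)$ whose integer translates sum to $1$. For $g\in\K_W(T)$ and $j\in\Z^n$, put $g_j=\vartheta(x-j)\chi_{N+2}g$. By $(\beta)_\mu$ and $(\alpha')$, there are $M$ and $C_1$, depending only on $N$, such that $\|g\|_M\leq1$ implies
\begin{equation}\label{aj}
\|g_j\|_{C^{N+q}}\leq C_1\exp\bigl(-\psi(2C_0e^{\mu|j|})\bigr).
\end{equation}
Fix such a $g$, as well as $K\geq N$ and $\eps>0$.

\emph{Step 1: discarding the small pieces.} Let $J=\{j:\|g_j\|_{N+2,K}>\eps\}$, so that
\[
\Bigl\|g-\sum_{j\in J}g_j\Bigr\|_{N+2,K}\leq2^n\eps.
\]
Put $b_j=w_K(|j|+n)$. For $j\in J$ we have $\|g_j\|_{C^K}>\eps e^{-b_j}$, while $\|g_j\|_{C^L}=O(e^{-w_L(|j|+L)})$ for every $L$ by $(\alpha')$. So there are constants $c_L$ with
\begin{equation}\label{tame}
w_L(|j|+L)\leq b_j+c_L,\qquad\|g_j\|_{C^L}\leq c_Le^{-b_j},\qquad j\in J.
\end{equation}
Applying \eqref{incr} with exponent $\nu$ at $t=|j|+n$, we find $B>0$ with
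\begin{equation}\label{tame2}
w_K(|j|+s)\leq b_j+Be^{\nu s},\qquad j\in J,\ s\geq0.
\end{equation}

\emph{Step 2: choosing the decay parameters.} We claim that there is a bounded family $A_j\geq0$, $j\in J$, with
\begin{equation}\label{Aj}
\|g_j\|_{C^{N+q}}\exp\bigl(w_N(|j|+s)+A_j(C_0-e^{\mu s})\bigr)\leq C_1,\qquad s\geq0.
\end{equation}
A supporting line of $\psi$ at $C_0e^{\mu|j|}$ gives $A_j'\geq0$ with
\[
w_N(|j|+s)\leq\psi(C_0e^{\mu|j|})+A_j'(e^{\mu s}-C_0).
\]
By \eqref{aj}, the numbers $A_j'$ satisfy \eqref{Aj}. Put $A_j=\min\{A_j',A^*\}$ with $A^*$ large, and suppose that $A_j=A^*$. For $e^{\mu s}\leq C_0$, lowering the parameter only improves \eqref{Aj}. For $C_0\leq e^{\mu s}\leq2C_0$, the inequality follows from \eqref{aj}. For $e^{\mu s}\geq2C_0$, its left side is at most $c_{N+q}\exp((B-A^*/2)e^{\mu s})$ by \eqref{tame} and \eqref{tame2}. This is at most $C_1$ if $A^*$ is large, which proves the claim.

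\emph{Step 3: summation.} Apply Proposition \ref{decay}, translated by $j$, to $g_j$ with the parameter $A_j+1$. We obtain $f_j$ with $P(D)f_j=g_j$ on $T_H$. By \eqref{Aj},
\[
e^{w_N(|x|)}|\partial^\alpha f_j|\leq C\exp(-e^{\mu|x-j|}),\qquad|\alpha|\leq N,
\]
where $C$ depends only on $N$. By \eqref{tame} and the boundedness of $(A_j)$, we also have
\[
|\partial^\alpha f_j|\leq c_\alpha e^{-b_j}\exp(-e^{\mu|x-j|})\qquad\text{for all }\alpha,
\]
with $c_\alpha$ independent of $j$. Let $\chi\in\D(\R^n)$ equal $1$ on the unit ball. For $R\geq n$ put
\[
u=\chi_{N+2}\sum_{j\in J}\chi\bigl((x-j)/R\bigr)f_j.
\]
Then $u\in\A_W$ by \eqref{tame}, and $\|u\|_N$ is bounded by a constant depending only on $N$. By \eqref{tame2},
\[
\Bigl\|P(D)u-\sum_{j\in J}g_j\Bigr\|_{N+2,K}\leq c\sup_x\sum_{|x-j|\geq R}\exp\bigl(Be^{\nu|x-j|}-e^{\mu|x-j|}\bigr),
\]
with $c$ independent of $R$. The right side tends to $0$ as $R\to\infty$. As $\eps$ was arbitrary, this gives \eqref{approx}.
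\end{proof}

\begin{proposition}\label{necessity}
Let $W$ be arbitrary, let $P(D)$ be surjective on $\K_W(T)$, and let $\mu'>\pi/(2\kappa h_-)$. For every $N$ there are $M\geq N$ and $C,s_1>0$ such that, for all $s,t\geq0$,
\begin{equation}\label{nec}
w_N(t+s_1+s)-w_M(t+s_1)\leq Ce^{\mu's}\bigl(w_M(t+s_1)-w_N(t)+1\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Choose $\mu<\mu'$ and $H<h_-$ with $\pi/2<\mu\kappa H<\pi$. Let $\delta,R,C_1$ be as in Proposition \ref{growth}, decreasing $\delta$ so that $H+\delta<h_-$. It suffices to treat large $N$. After a vertical translation we may thus assume that $N\geq m$ and $\overline{T_{H+\delta}}\subseteq S_N$. Choose $R_1\geq1$ with $C_1e^{-\mu R_1}\leq1/2$, and put $s_1=R_1+2$. Let $g_0$ be as in Lemma \ref{elliptic}(iv), with $r<\min\{1,H\}$.

By the open mapping theorem, there are $M\geq N$ and $C$ such that each $g$ with $\|g\|_M\leq1$ has a preimage $u$ with $\|u\|_N\leq C$. Apply this to a multiple of $g_0(\cdot-(t+R_1+1)e_1)$ and translate back. We get a solution of $P(D)u=g_0$ on $T_{H+\delta}$ such that, for $|\alpha|\leq m$,
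\[
|\partial^\alpha u|\leq Ce^B\quad\text{if }x_1\geq-R_1-1,\qquad|\partial^\alpha u|\leq Ce^{-B'}\quad\text{if }x_1\geq s+1.
\]
Here $B=w_M(t+s_1)-w_N(t)\geq0$, and $B'$ is the left side of \eqref{nec}.

Let $\chi(x_1,y)$ equal $1$ on $[-R_1,s+1]\times[-H,H]$ and be supported in $(-R_1-1,s+2)\times(-H-\delta,H+\delta)$, with derivatives bounded uniformly in $s$. The function $\Phi_A$ is integrable over the support of $\chi$ in $\R^d$. Inserting a cut-off in $x'$ and passing to the limit, we get $\int\Phi_AP(D)(\chi u)=0$. Therefore
\[
e^A=\int g_0\Phi_A=-\int\Phi_A\,[P(D),\chi]u.
\]
The commutator is supported where $|y|\geq H$, $x_1\leq-R_1$, or $x_1\geq s+1$. Estimating these three parts in turn, we obtain
\[
e^A\leq C_2\Bigl(e^{B+Rs}+e^{B+A/2}+\exp\bigl(Rs-B'+C_2Ae^{\mu s}\bigr)\Bigr),
\]
with $C_2\geq1$ independent of $A$, $s$, and $t$. For $A=2(B+Rs+\log(4C_2))$, the first two terms contribute at most $e^A/2$. Hence
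\[
B'\leq Rs+C_2Ae^{\mu s}+\log(2C_2)\leq Ce^{\mu's}(B+1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) The first implication is Proposition \ref{sufficiency}. Under $(\alpha')$, inequality \eqref{nec} implies \eqref{incr} with exponent $\mu'$. So the second implication follows from Lemma \ref{concave}.

(b) Suppose that $\rho(W)\leq\pi/(2\kappa_*(P)h_+)$. Let $P_1$ be an irreducible factor with $\kappa(P_1)=\kappa_*(P)$, and let $W^*$ be as in Lemma \ref{indices}(iii). By (a), $P_1(D)$ is surjective on $\K_{W^*}(T)\subseteq\K_W(T)$. We show that it is not injective there, by the argument of \cite[Proposition 5.1]{DVV}, which goes back to Grothendieck.

If it were injective, we would have $\|u\|_1\leq C\|P_1(D)u\|_M$ on $\K_{W^*}(T)$ for some $M$. Let $g$ be a translate of the function from Lemma \ref{elliptic}(iv) for $P_1$, supported in a closed ball contained in $T\setminus S_M$. Its preimage $u$ vanishes on $S_1$, and by analyticity everywhere outside that ball. Then $\int g\Phi=0$ for every exponential solution $\Phi$ of $P_1(-D)\Phi=0$. This contradicts the choice of $g$.

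Conversely, let $u\in\K_W(T)$ be a non-zero solution of $P(D)u=0$. Applying the irreducible factors of $P$ one after another, we find such a factor $P_1$ and a non-zero $u_1\in\K_W(T)$ with $P_1(D)u_1=0$. By analyticity, $u_1$ vanishes on no open set. After a vertical translation, Proposition \ref{unique} gives
\[
\rho(W)\leq\frac\pi{2\kappa(P_1)H}\leq\frac\pi{2\kappa_*(P)H}\qquad\text{for every }H<h_-.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{plane}}\label{proofplane}

We now take $d=2$ and write $z=x+iy$. The first lemma explains the role of $w_M^\sharp$.

\begin{lemma}\label{taylor}
For all $N$ and $M$ there are $L$ and $C$ such that $|g(z)|\leq C\|g\|_Le^{-w_M^\sharp(|x|)}$ for all $g\in\K_W(T)$ and $z\in S_N$.
\end{lemma}

\begin{proof}
By symmetry, let $x\geq0$. Taylor's formula gives
\[
|g(z)|\leq\sum_{k\leq M}|\partial_x^kg(z+\eps_N)|+\int_0^{\eps_N}r^M|\partial_x^{M+1}g(z+r)|\,\mathrm dr.
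\]
With $L=\max\{M,N\}+1$, the right side is at most $C\|g\|_L\sup_{0<r\leq1}r^Me^{-w_M(x+r)}$.
\end{proof}

It is convenient to express harmonic measure through planar Brownian motion $Z_s$, with real part $X_s$. Let $\tau_N$ be its exit time from $\Omega_N$. We use optional stopping in the form $\E_z\phi(Z_\tau)\leq\phi(z)$. This holds when $\phi$ is superharmonic and the path stays, up to the finite stopping time $\tau$, in a part of the domain of $\phi$ on which $\phi$ is bounded below.

For all $N$ and $r,R>0$ there is $c>0$ such that
\begin{equation}\label{HM}
\mathbb P_z\bigl(X_{\tau_{N+1}}\geq x+R\text{ and }X_s>x-r\text{ for all }s\leq\tau_{N+1}\bigr)\geq c,\qquad z\in S_N.
\end{equation}
Indeed, consider the path that runs from $z$ vertically to the real axis, then $R+1$ to the right, and then vertically out of $\Omega_{N+1}$. Brownian motion follows a thin tube around this path with probability bounded below uniformly in $z$. By \eqref{sep}, it then exits on the last leg. The mirror image of \eqref{HM} holds as well.

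Condition (iii) of Theorem \ref{plane} provides, for all $N$ and $K$, a superharmonic $\phi$ with
\begin{equation}\label{S}
w_K(|x|)\leq\phi(z)\leq w_M^\sharp(|x|)+C\qquad\text{on }\Omega_N,
\end{equation}
for some $M\geq K$ and $C$.

\begin{lemma}\label{majorants}
Assume condition (iii) of Theorem \ref{plane}, and let $N,K\in\N$.
\begin{enumerate}[label=(\alph*)]
\item There is a harmonic $h^-\geq0$ on $\Omega_{N+1}$, bounded for $x\geq-1$, such that $h^-\geq w_K(|x|+1)$ on $\Omega_N\cap\{x\leq0\}$.
\end{enumerate}
Let moreover $\Theta\subseteq[0,\infty)$ be a set on which $w_L^\sharp-w_K$ is bounded above for every $L$.
\begin{enumerate}[label=(\alph*),resume]
\item For every $L$, the function $w_L(t+L)-w_K(t)$ is bounded above on $\Theta$.
\item There are $C_2>0$ and superharmonic functions $\sigma_t\geq0$ on $\Omega_N$, $t\in\Theta$, such that $\sigma_t\leq1$ for $|x-t|\leq1$ and
\[
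w_K(|x|+1)\leq w_K(t)+C_2+\sigma_t(z)\qquad\text{on }\Omega_N.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\tau=\tau_{N+1}$, and let $\phi$ satisfy \eqref{S} on $\Omega_{N+2}$.

(a) The function $\E_z[w_K(|X_\tau|);X_\tau\leq0]$ is at most $\phi$. So it is harmonic and bounded for $|x|\leq1$. By the strong Markov property it is bounded for $x\geq-1$. By the mirror image of \eqref{HM}, a multiple of it has the required lower bound.

In the rest of the proof, $t\in\Theta$, $b=w_K(t)$, and all constants are independent of $t$.

(b) Let $L\geq K$, and take a superharmonic $\phi_1$ on $\Omega_3$ with $w_L\leq\phi_1\leq w_{M_1}^\sharp+C$, where $M_1\geq L$. There is $r\in(0,1]$ with $w_{M_1}(t+r)+M_1\log(1/r)\leq b+C$. As $w_{M_1}(t+r)\geq b$, we have $r\geq r_0$ for some fixed $r_0>0$. Hence $\phi_1(t+r_0/2)\leq b+C$. Start at $t+r_0/2$, and stop at $\tau_2$ or on reaching the line $x=t$. Since $\phi_1\geq b$ for $x\geq t$, optional stopping and \eqref{HM} give $c(w_L(t+L)-b)\leq C$.

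(c) Put $h_t(z)=\E_z[(w_K(X_\tau^+)-b)^+]$. Choose $R\geq1$ so that Brownian motion started on $x=t+R$ reaches $x=t$ before $\tau$ with probability at most $1/2$. We first bound $h_t$ for $x\leq t+R$.

Truncate the boundary data at an arbitrary level, and let $\mathcal M$ be the supremum of the resulting bounded harmonic function on $x=t$. On $x=t+R$ this function is at most $\phi-b+\mathcal M/2$, which is at most $C+\mathcal M/2$ by (b). Also by (b), its boundary data are at most $C$ for $x\leq t+R$. So the bound $C+\mathcal M/2$ holds for all $x\leq t+R$, whence $\mathcal M\leq2C$. Removing the truncation, we find that $h_t$ is harmonic and $h_t\leq2C$ for $x\leq t+R$.

By \eqref{HM}, the function $h=h_t/c+h^-$ satisfies $h\geq w_K(|x|+1)-b$ on $\Omega_N$. It is uniformly bounded for $|x-t|\leq1$. Harnack's inequality and \eqref{sep} give $|\nabla h|\leq C_1h$ on $\Omega_N$. Take $H$ with $\Omega_N\subseteq T_H$, put $k=2C_1+1$, and let
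\[
\tilde h=h\cosh(\gamma(x-t))\bigl(2-e^{k(y-H)}\bigr).
\]
For a small fixed $\gamma>0$,
\[
\Delta\tilde h\leq h\cosh(\gamma(x-t))\bigl(2\gamma^2+4C_1\gamma-ke^{-2kH}\bigr)\leq0\qquad\text{on }\Omega_N.
\]
Let $\sigma_t$ be a small fixed multiple of $\tilde h$, so that $\sigma_t\leq1$ for $|x-t|\leq1$. Then $\sigma_t\geq h$ for $|x-t|\geq R'$, with $R'$ independent of $t$. For $|x-t|\leq R'$, the required inequality follows from (b).
\end{proof}

Without $(\alpha')$, the weights may fall arbitrarily steeply to the left of a point of $\Theta$. The next lemma truncates such a fall, at the cost of a small shift.

\begin{lemma}\label{truncate}
Given $N$ and $\delta,\Lambda_0>0$, there is $\Lambda>0$ with the following property. Let $\omega\colon\R\to(-\infty,0]$ be non-decreasing, and let $\phi\geq\omega(x)$ be superharmonic on $\Omega_N$. Then there is a superharmonic $v$ on $\Omega_N$ with
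\[
\max\{\omega(x-2\delta),-\Lambda\}\leq v\leq\max\{\phi+1,-\Lambda_0\}.
\]
\end{lemma}

\begin{proof}
There is $c>0$ such that Brownian motion started anywhere in $\Omega_N$ leaves $\Omega_N$, with probability at least $c$, before $X_s$ has increased by $\delta/2$. Choose an integer $I>2\Lambda_0/c$ and put $\Lambda=2^I$. Let
\[
\omega_1(x)=\max\Bigl\{\frac1\delta\int_{x-2\delta}^{x-\delta}\omega(s)\,\mathrm ds,\,-\Lambda\Bigr\},
\]
and let $v$ be the least superharmonic majorant of $\omega_1(x)$ on $\Omega_N$. Since $\omega_1$ is bounded and continuous, Dynkin's theorem \cite{Dy} gives $v(z)=\sup_\tau\E_z\omega_1(X_\tau)$, where $\tau$ runs over the stopping times with $\tau<\tau_N$. It remains to show that $\E_z\omega_1(X_\tau)>-\Lambda_0$ implies $\E_z\omega_1(X_\tau)\leq\phi(z)+1$.

For $1\leq i\leq I$, let $\ell_i=\sup\{x:\omega(x)<-2^i\}\in[-\infty,\infty]$. Let $\theta_i$ be the first time at which $X_s\leq\ell_i+\delta/2$, and put $p_i=\mathbb P_z(\theta_i\leq\tau)$. By the strong Markov property, $X_\tau<\ell_i+\delta$ with probability at least $cp_i$. On this event $\omega_1(X_\tau)\leq-2^i$. Therefore
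\[
c\sum_{i=1}^I2^ip_i\leq2\,\E_z|\omega_1(X_\tau)|\leq2\Lambda_0,
\]
so $2^ip_i\leq1$ for some $i$. In particular, $\re z>\ell_i+\delta/2$, and thus $\omega(X_s)\geq-2^i$ up to time $\theta_i$. If $\tau<\theta_i$, this gives $\omega(X_\tau)\geq\omega_1(X_\tau)$. Optional stopping and $\omega_1\leq0$ now yield
\[
\phi(z)\geq\E_z\omega(X_{\tau\wedge\theta_i})\geq\E_z[\omega_1(X_\tau);\tau<\theta_i]-2^ip_i\geq\E_z\omega_1(X_\tau)-1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
$(i)\Leftrightarrow(ii)$. This follows from $\Delta=4\dbar\partial$, since complex conjugation shows that $\partial$ is surjective if and only if $\dbar$ is.

$(i)\Rightarrow(iii)$. By the open mapping theorem, there are $M>N$ and $C$ such that each $g$ with $\|g\|_M\leq1$ has a preimage with $\|u\|_N\leq C$. Let $\zeta\in\Omega_N$ and $0<r\leq1$. Let $g\geq0$ be a standard radial bump function of integral $\pi$, supported in $B(\zeta,\eps_Nr)$. It has a preimage $u$ with
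\[
\|u\|_N\leq Cr^{-M-2}e^{w_M(|\re\zeta|+r)}.
\]
Put $v=g*(\pi z)^{-1}$. Then $(z-\zeta)v$ takes values in $[0,1]$ and equals $1$ outside $B(\zeta,\eps_Nr)$. The holomorphic function
\[
Q(z)=e^{-(z-\zeta)^2}\bigl(1+(z-\zeta)(u-v)\bigr)
\]
therefore satisfies $Q(\zeta)=1$ and $|Q|e^{w_N(|x|)}\leq Cr^{-M-2}e^{w_M(|\re\zeta|+r)}$ on $\Omega_N$. Define
\[
\phi(z)=-\log\sup\{|f(z)| : f\text{ is holomorphic and }|f|\leq e^{-w_N(|x|)}\text{ on }\Omega_N\}.
\]
Taking the infimum over $r$, we get $w_N\leq\phi\leq w_{M+2}^\sharp+C$. The supremum is taken over a normal family, so $\phi$ is continuous and superharmonic.

$(iii)\Rightarrow(i)$. We verify the hypotheses of Corollary \ref{criterion}. Fix $N$ and let $g\in\K_W(T)$. A fixed partition of unity in $x$ splits $\chi_{N+2}g$ into parts $g_+$ and $g_-$, supported in $\{x>-1\}$ and $\{x<1\}$. By the symmetry $z\mapsto-z$, it suffices to treat $g_+$.

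There is a finite representation $\delta_0=\sum_k\partial^{\alpha_k}\psi_k$ with $\psi_k\in C^N(\C)$ supported in $\{|z|<\eps_{N+3}/2,\ x\leq0\}$. To obtain it, cut off the fundamental solution of $(\mathrm d/\mathrm dx)^{N+2}$ that is supported in $x\leq0$, and take a tensor product. With $g_k=\partial^{\alpha_k}g_+$ we have $g_+=\sum_k\psi_k*g_k$.

Let $\phi$ satisfy \eqref{S} on $\Omega_{N+4}$ for the weight $w_N$. Let $h^-$ be given by Lemma \ref{majorants}(a) for the same domain and weight. By Lemma \ref{taylor}, there are $M$ and $C_1$, depending only on $N$, such that $\|g\|_M\leq1$ implies
\begin{equation}\label{data}
|g_k|e^\phi\leq C_1.
\end{equation}
Fix such a $g$, as well as $K\geq N$ and $\eps>0$.

\emph{Step 1: discarding the small part.} For $0<\delta<\eps_{N+3}/8$, let $\varrho\geq0$ be a test function of integral $1$ supported in $\{|z|<4\delta,\ x\leq-2\delta\}$. The test functions $\varphi_k=\varrho*\psi_k$ are supported in $\{|z|<\eps_{N+3},\ x\leq-2\delta\}$, and their $C^N$-norms are bounded independently of $\delta$. For $\eta>0$ put
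\[
E=\{z:\max_k|g_k(z)|>\eta e^{-w_K(|x|)}\},\qquad g'=\sum_k\varphi_k*(g_k1_E).
\]
These convolutions vanish for $x\leq-2$, and their values at $z$ only involve points to the right of $z$. As $w_K$ is non-decreasing, choosing first $\delta$ and then $\eta$ small gives
\begin{equation}\label{dense}
\|g_+-g'\|_{N+2,K}\leq\|g_+-\varrho*g_+\|_{N+2,K}+\|\varrho*g_+-g'\|_{N+2,K}\leq\eps.
\end{equation}

By Lemma \ref{taylor}, Lemma \ref{majorants}(b) applies to $\Theta=\{|\re z|:z\in E\}$. Put $E_j=E\cap\{j-1<x\leq j\}$, let $J$ be the set of integers $j\geq0$ with $E_j\neq\emptyset$, and let $b_j=w_K(j)$. It follows that
\begin{equation}\label{tame3}
\sup_{j\in J}\bigl(w_L(j+L)-b_j\bigr)<\infty\quad\text{for all }L,\qquad\sup_{j\in J}\sup_{E_j}e^{b_j}|g_k|<\infty.
\end{equation}
In particular, $g'\in\A_W$. Since $N$ and $K$ are arbitrary, \eqref{dense} shows that $\A_W$ is dense in $\K_W(T)$.

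\emph{Step 2: a superharmonic weight for each $j\in J$.} By \eqref{tame3}, Lemma \ref{majorants}(c) applies to $\Theta=J$ on $\Omega_{N+4}$. It yields $C_2$ and functions $\sigma_j$. Choose $\Lambda_0>0$ with $|g_k|\leq e^{\Lambda_0-b_j-C_2}$ on $E_j$ for all $j$ and $k$. Apply Lemma \ref{truncate} on $\Omega_{N+4}$ to
\[
\omega(x)=\min\{w_N(x^+)-b_j-C_2,\,0\}
\]
and its majorant $\phi-b_j-C_2$. We get functions $v_j$, with $\Lambda$ independent of $j$. Define the superharmonic function
\[
\Psi_j=b_j+C_2+v_j+\sigma_j+h^-.
\]
By \eqref{data} and the choice of $\Lambda_0$,
\begin{equation}\label{upper}
|g_k|e^{\Psi_j}\leq C\qquad\text{on }E_j,
\end{equation}
where $C$ depends only on $N$.

Next, let $z\in\Omega_{N+3}$ and $z'\in z-\operatorname{supp}\varphi_k$. Then $z'\in\Omega_{N+4}$, and $x'=\re z'$ lies in $[x+2\delta,x+1]$. We claim that
\begin{equation}\label{lower}
\Psi_j(z')\geq\max\{b_j,w_K(|x|)\}-\Lambda,\qquad\Psi_j(z')\geq w_N(|x|)-w_N(1).
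\end{equation}
The first bound follows from $v_j\geq-\Lambda$ and Lemma \ref{majorants}(c). That lemma and $v_j(z')\geq\omega(x'-2\delta)$ also give $\Psi_j(z')\geq w_N(x^+)+h^-(z')$. This proves the second bound, since $h^-(z')\geq w_N(|x|)$ when $x\leq-1$.

\emph{Step 3: summation.} Apply \ref{C1}, centred at $j$, with the subharmonic weight $-2\Psi_j-2\re\bigl((z-j)^2\bigr)$. By \eqref{upper}, there are $f_{jk}$ with
\[
\dbar f_{jk}=g_k1_{E_j},\qquad\int_{\Omega_{N+4}}|f_{jk}|^2e^{2\Psi_j+2|x-j|}\leq C.
\]
The function $f_j=\sum_k\varphi_k*f_{jk}$ is smooth on $\Omega_{N+3}$, and $\dbar f_j=\sum_k\varphi_k*(g_k1_{E_j})$. The Cauchy-Schwarz inequality and \eqref{lower} give
\begin{align*}
|\partial^\alpha f_j|&\leq Ce^{-w_N(|x|)-|x-j|}&&\text{for }|\alpha|\leq N,\\
|\partial^\alpha f_j|&\leq c_\alpha e^{-\max\{b_j,w_K(|x|)\}-|x-j|}&&\text{for all }\alpha.
\end{align*}
Here $C$ depends only on $N$, and $c_\alpha$ is independent of $j$.

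Let $\chi\in\D(\R)$ equal $1$ on $[-1,1]$, and for $R\geq2$ put
\[
u=\chi_{N+2}\sum_{j\in J}\chi\bigl((x-j)/R\bigr)f_j.
\]
By \eqref{tame3}, $u\in\A_W$. The norm $\|u\|_N$ is bounded by a constant depending only on $N$, and $\|\dbar u-g'\|_{N+2,K}=O(e^{-R})$ as $R\to\infty$. Together with \eqref{dense}, this gives \eqref{approx}. Corollary \ref{criterion} completes the proof.
\end{proof}

\end{document}
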